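# Infinite-soliton solutions of the quintic nonlinear Schrödinger equation beyond the Blaschke condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $N$-soliton formula of the quintic nonlinear Schrödinger equation is extended to $N=\infty$ without rescaling the data. The eigenvalues $\lambda_j=a_j+ib_j$ may be unbounded or repeated. For independent, identically distributed, centred Darboux directions without atoms, the solitons converge almost surely with $s\ge6$ derivatives if and only if $\sum b_j^2(1+|a_j|)^{2s}<\infty$. For bounded eigenvalues the threshold is therefore $\sum b_j^2<\infty$, in place of the Blaschke condition $\sum b_j<\infty$. The limit is a global solution with exactly the prescribed eigenvalues. Its mass is $4\sum b_j$, which may be infinite, and its mean intensity is zero. The proof rests on a Riemann–Hilbert estimate that is uniform in $N$.

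## 1. Introduction

Inverse scattering, Darboux transformations and Riemann–Hilbert problems give explicit multi-soliton solutions of many integrable equations [2–4]. Each such formula contains finitely many eigenvalues, and it is a basic question which infinite families of solitons can be superposed.

This paper studies that question for the quintic nonlinear Schrödinger (NLS) equation
$$
iq_t+\tfrac12q_{xx}+|q|^2q-i\varepsilon\big(q_{xxxxx}+10|q|^2q_{xxx}+30|q|^4q_x+20q^*q_xq_{xx}+10(q|q_x|^2)_x\big)=0, \tag{1}
$$
where $\varepsilon\in\mathbb R$ and $*$ denotes complex conjugation. Chowdury et al. [5] constructed solitons of Eq. (1) by Darboux transformations. Wang and Han [6] treated simple and double poles for a general fifth-order equation on a nonzero background. For $N$ distinct eigenvalues in the upper half-plane $\mathbb C_+$, Kang and Xia [1] obtained
$$
q_N=-2i\sum_{k,j=1}^N\alpha_k\beta_j^*e^{\theta_k-\theta_j^*}(M^{-1})_{kj},\qquad
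M_{kj}=\frac{\alpha_k^*\alpha_je^{\theta_k^*+\theta_j}+\beta_k^*\beta_je^{-\theta_k^*-\theta_j}}{\lambda_j-\lambda_k^*}. \tag{2}
$$
Here $\theta_j=\theta(\lambda_j)$, $\theta(\lambda)=-i\lambda x-i\Omega(\lambda)t$ and $\Omega(\lambda)=\lambda^2+16\varepsilon\lambda^5$.

Limits $N\to\infty$ have mainly been studied for the KdV and cubic NLS equations. Gesztesy, Karwowski and Zhao [7] treated KdV under a summability condition on the norming constants. For NLS, Kamvissis [8] considered infinitely many solitons, Boutet de Monvel and Marchenko [9] studied bounded limits of reflectionless potentials, and Le Coz, Li and Tsai [10] built infinite trains of fast solitons. Rescaled high-order solitons converge to rogue waves of infinite order, which have finite mass [11,12]. For random solitons, Girotti et al. [13] proved limit theorems with norming constants of size $1/N$, and Gkogkou, Mazzuca and McLaughlin [14] found scaling limits of solitons of maximal amplitude.

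Here one infinite sequence of data is fixed, and nothing is rescaled. If the eigenvalues are bounded and $\sum b_j=\infty$, the determinant $\prod_{j\le N}(\lambda-\lambda_j)/(\lambda-\lambda_j^*)$ of the Riemann–Hilbert solution in [1] tends to zero throughout $\mathbb C_+$. We show that (2) can nevertheless converge for almost all data, and we find exactly when it does. To my knowledge the results are new also for the cubic equation, $\varepsilon=0$.

## 2. Lax pair and Darboux chain

Eq. (1) has the Lax pair [1, Section 2]
$$
\psi_x=U\psi,\quad \psi_t=V\psi,\qquad U=-i\lambda\Lambda+Q,\quad \Lambda=\operatorname{diag}(1,-1),\quad Q=\begin{pmatrix}0&q\\-q^*&0\end{pmatrix}. \tag{3}
$$
The matrix $V$ is a polynomial of degree at most five in $\lambda$. It is traceless, it is skew-Hermitian for real $\lambda$, and it equals $-i\Omega\Lambda$ when $q=0$. We write $\lambda=\xi+iy$ and $\langle\xi\rangle=1+|\xi|$. For matrices, $\|\cdot\|$ is the operator norm and $|\cdot|$ is the Frobenius norm.

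For $v\in\mathbb C^2\setminus\{0\}$, let $S[v]=2vv^\dagger/|v|^2-I$. This matrix is Hermitian and unitary, and it depends only on the direction of $v$ in $\mathbb{CP}^1$.

We use the standard Darboux theorem [3,5]. Suppose that $q$ solves (1) and that $v\neq0$ solves (3) at $\lambda=a+ib$ with $b>0$. Put
$$
\tilde q=q+2bS[v]_{12},\qquad D(\lambda)=I-\frac{ib\,S[v]}{\lambda-a}. \tag{4}
$$
Then $\tilde q$ solves (1), and $D$ maps solutions of (3) for $q$ to solutions for $\tilde q$. For the $x$-equation alone, this mapping property holds for any continuous $q$.

With $z=S[v]_{12}$, the $x$-equation gives $(\log|v|)_x=bS[v]_{11}$ and $\partial_xS[v]_{11}=2b|z|^2+2\operatorname{Re}(qz^*)$. Hence
$$
|\tilde q|^2-|q|^2=2b\,\partial_xS[v]_{11}=2(\log|v|)_{xx}. \tag{5}
$$

Fix any sequence $\lambda_j=a_j+ib_j\in\mathbb C_+$ and unit vectors $u_j\in\mathbb C^2$, called the *directions*. Start from $q_0=0$, and let $\Psi_j(\lambda;x,t)$ be the fundamental solution of (3) for $q_j$ with $\Psi_j(\lambda;0,0)=I$. Define
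$$
v_j=\Psi_{j-1}(\lambda_j)u_j,\qquad S_j=S[v_j],\qquad q_j=q_{j-1}+2b_j(S_j)_{12},\qquad D_j=I-\frac{ib_jS_j}{\lambda-a_j}.
$$
Each $\Psi_j$ is entire in $\lambda$, has determinant one, and is unitary for real $\lambda$. Put $T_N=D_N\cdots D_1$, and let a superscript $0$ denote evaluation at $x=t=0$. Then
$$
T_Ne^{\theta\Lambda}=\Psi_NT_N^0,\qquad \det T_N=\prod_{j\le N}\Big(1+\frac{b_j^2}{(\lambda-a_j)^2}\Big). \tag{6}
$$

When the eigenvalues are distinct, set $(\alpha_j,\beta_j)^T=T^0_{j-1}(\lambda_j)^{-1}u_j$. Then $T_N(\lambda_j)$ annihilates $e^{\theta_j\Lambda}(\alpha_j,\beta_j)^T$ for $j\le N$. The matrix $T_N\prod_{j\le N}(\lambda-a_j)/(\lambda-\lambda_j^*)$ is the usual product form [4] of the reflectionless solution in [1], so $q_N$ is exactly (2). The vectors $(\alpha_j,\beta_j)$ do not depend on $N$, and up to scalar factors every sequence of nonzero vectors arises in this way. Repeated eigenvalues give solitons with higher-order poles.

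Expand $T_N=\sum_{k\ge0}A_N^{(k)}\lambda^{-k}$ at infinity, where $A_N^{(0)}=I$. Then
$$
A_j^{(k)}-A_{j-1}^{(k)}=-ib_jS_j\sum_{l=0}^{k-1}a_j^{k-1-l}A_{j-1}^{(l)}. \tag{7}
$$
The matrix $T=T_N$ satisfies $T_x=-i\lambda[\Lambda,T]+QT$ and $T_t=VT+i\Omega T\Lambda$. Thus $Q=i[\Lambda,A^{(1)}]$, and $V$ is the polynomial part of $-i\Omega T\Lambda T^{-1}$.

Give the entries of $A^{(k)}$ weight $k$. The coefficients of $V$ are then polynomials of weight at most five in these entries. The derivatives $\partial_x$ and $\partial_t$ map polynomials to polynomials and raise the weight by at most one and five, respectively. None of these polynomials depends on $N$. In particular,
$$
\partial_x^kq_N=2i(-2i)^k\big(A_N^{(k+1)}\big)_{12}+\text{a polynomial in the entries of }A_N^{(1)},\dots,A_N^{(k)}. \tag{8}
$$

## 3. Matrix Riemann–Hilbert problem

For an integer $s\ge0$, consider the condition
$$
\sum_jb_j^2\langle a_j\rangle^{2s}<\infty. \tag{C$_s$}
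$$
In this section we assume (C$_6$). The constants $c,C>0$ may depend on $\varepsilon$ and on the eigenvalue sequence, but not on $N$ or the directions.

Let $h(\xi)=\eta/(1+5\xi^4)$ with $0<\eta\le1/10$, and define
$$
G=\{0\le y\le h(\xi)\},\qquad \Gamma=\{y=h(\xi)\},\qquad \gamma=\{y=h(\xi)/8\}.
$$
Choose $\eta$ so that no $\lambda_j$ lies on $\Gamma$.

Relation (6) is the jump condition of a Riemann–Hilbert problem on $\Gamma$ and its mirror image. The matrix $T_N$ is analytic outside the enclosed strip and tends to $I$, while $\Psi_N$ is analytic inside. This use of the solution normalized at the origin comes from Bilman and Miller [15]. Contours that approach the real axis at this rate are used for the NLS hierarchy by Kotani et al. [16].

Since $|h'|\le1$,
$$
|\lambda-a_j|\ge\tfrac1{10}\big(h(a_j)+|\xi-a_j|\big),\qquad\lambda\in\gamma\cup\Gamma. \tag{9}
$$
Hence $\sum b_j^2|\lambda-a_j|^{-2}$ converges uniformly on both curves. Each factor of $\det T_N$ is nonzero on $\Gamma$ and tends to one at infinity. It follows that $|\det T_N|\ge c$ on $\Gamma$.

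Put $K_N=\sup_\gamma\|T_N^0\|\ge1$. The following deterministic estimate controls the solution at all times by its data at the origin.

**Lemma 1.** *For $\lambda\in G$ and all $N,x,t$,*
$$
\log\|\Psi_N(\lambda;x,t)\|\le y|x|+Cy\langle\xi\rangle^4\big(1+|t|+\log K_N\big).
$$

*Proof.* Since $U+U^\dagger=2y\Lambda$, we have $\|\Psi_N(x,t)\|\le e^{y|x|}\|\Psi_N(0,t)\|$. We may therefore take $x=0$.

On $G$ the function $\operatorname{Im}\Omega$ is bounded, so $\|e^{\pm\theta\Lambda}\|\le e^{C|t|}$. By (6) for large $|\lambda|$, the entire function $\Psi_N$ is bounded on $G$. Let $B=\sup_\Gamma\|\Psi_N\|\ge1$.

The harmonic function
$$
w=\eta^{-1}\operatorname{Im}(\lambda+\lambda^5)=\eta^{-1}y\,(1+5\xi^4-10\xi^2y^2+y^4)
$$
satisfies $y/(2h)\le w\le 2y/h$ on $G$. The subharmonic function $\log\|\Psi_N\|-2w\log B$ is bounded above on $G$ and is nonpositive on $\mathbb R\cup\Gamma$. The Phragmén–Lindelöf principle gives
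$$
\log\|\Psi_N\|\le\frac{4y}{h(\xi)}\log B\qquad\text{on }G. \tag{10}
$$

In particular $\|\Psi_N\|\le B^{1/2}$ on $\gamma$, so (6) gives $\|T_N\|\le B^{1/2}K_Ne^{C|t|}$ there. By the maximum principle, the bounds for $T_N$ and $T_N^0$ on $\gamma$ also hold on $\Gamma$. For $2\times2$ matrices, $\|X^{-1}\|=\|X\|/|\det X|$. Using (6) on $\Gamma$, we obtain
$$
B\le c^{-1}B^{1/2}K_N^2e^{2C|t|}.
$$
Thus $\log B\le C(1+|t|+\log K_N)$, and (10) completes the proof. ∎

From now on the directions are independent, with a common law on $\mathbb{CP}^1$ that **has no atoms and satisfies $\mathbb ES[u_j]=0$**. Two examples are the uniform law and $u_j=(1,e^{i\varphi_j})^T/\sqrt2$ with uniform phases $\varphi_j$. Let $\mathcal F_j=\sigma(u_1,\dots,u_j)$ and $K=\sup_NK_N$.

**Lemma 2.** *We have $\mathbb EK^2<\infty$. Almost surely, for every $m\ge0$, the product $D_N^0\cdots D_{m+1}^0$ converges locally uniformly in $\mathbb C_+$.*

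*Proof.* The sequence $X_j=T_j^0$ is a martingale with increments $-ib_j(\lambda-a_j)^{-1}S[u_j]X_{j-1}$. Its $\lambda$-derivative $X_j'$ is also a martingale. Orthogonality of increments gives
$$
2+\mathbb E|X_N-I|^2=\mathbb E|X_N|^2=2\prod_{j\le N}\big(1+b_j^2|\lambda-a_j|^{-2}\big),
$$
$$
\mathbb E|X_j'|^2\le\big(1+2b_j^2|\lambda-a_j|^{-2}\big)\mathbb E|X_{j-1}'|^2+2b_j^2|\lambda-a_j|^{-4}\,\mathbb E|X_{j-1}|^2.
$$
By (9) and (C$_6$),
$$
\mathbb E\|X_N-I\|_{H^1(\gamma)}^2\le C\sum_jb_j^2\int_\gamma\big(|\lambda-a_j|^{-2}+|\lambda-a_j|^{-4}\big)|d\lambda|\le C\sum_j\frac{b_j^2}{h(a_j)^{3}}<\infty.
$$
Doob's inequality and the embedding $H^1(\gamma)\subset L^\infty(\gamma)$ give $\mathbb EK^2<\infty$.

On any disc with closure in $\mathbb C_+$, the first identity shows that $X_N$ is an $L^2$-bounded martingale in the Hilbert space of square-integrable holomorphic matrices. It therefore converges almost surely in that space, and hence locally uniformly. The same argument applies for every $m$. ∎

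Away from the origin, the $S_j$ are in general neither independent nor centred. Lemma 1 shows that their conditional means $\bar S_j=\mathbb E[S_j\mid\mathcal F_{j-1}]$ are of order $b_j$.

**Lemma 3.** *For all $j,x,t$,*
$$
\|\bar S_j(x,t)\|\le\min(1,4b_j|x|)+Cb_j\langle a_j\rangle^4\big(1+|t|+\log K_{j-1}\big).
$$

*Proof.* The matrix $g=\Psi_{j-1}(\lambda_j;x,t)$ is $\mathcal F_{j-1}$-measurable. Write $g=g_1g_2$, where $g_1$ is unitary and $g_2$ is positive with eigenvalues $e^{\pm r}$, $r=\log\|g\|$. For a unit vector $u$,
$$
\|S[g_2u]-S[u]\|=2\operatorname{dist}(u,\mathbb Cg_2u)\le2(e^r-1).
$$
Since $S[gu]=g_1S[g_2u]g_1^\dagger$ and $\mathbb ES[u_j]=0$, we get
$$
\|\bar S_j\|\le\min\big(1,2(e^r-1)\big)\le\min(1,4r).
$$
If $\lambda_j\in G$, apply Lemma 1. Otherwise $b_j\langle a_j\rangle^4\ge c$, and the bound $\|\bar S_j\|\le1$ suffices. ∎

## 4. Infinite-soliton solutions

We first determine when the solitons converge.

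**Theorem 1.** *Let $(\lambda_j)$ be any sequence in $\mathbb C_+$, and let $s\ge6$ be an integer.*

*(a) Suppose that (C$_s$) holds. At each point $(x,t)$, the derivatives $\partial_x^kq_N$, $0\le k\le s$, converge almost surely. With probability one, $q_N$ converges locally uniformly on $\mathbb R^2$ to a function $q$, and these derivatives and $\partial_tq_N$ converge in $L^p_{\rm loc}(\mathbb R^2)$ for all $p<\infty$. The limit satisfies (1) almost everywhere. If (C$_s$) holds for every $s$, the convergence is in $C^\infty_{\rm loc}(\mathbb R^2)$.*

*(b) If (C$_s$) fails, then almost surely at least one of the sequences $\partial_x^kq_N(0,0)$, $0\le k\le s$, diverges.*

*(c) The sequences in (b) all converge for every choice of directions if and only if $\sum b_j\langle a_j\rangle^s<\infty$.*

Part (c) is elementary and is included for comparison.

*Proof.* (a) Fix $(x,t)$ and put $Y_k=\sup_N\|A_N^{(k)}(x,t)\|$. We show by induction on $k\le s+1$ that $A_N^{(k)}(x,t)$ converges almost surely and that
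$$
\|Y_k\|_{L^p(\mathbb P)}\le C_{k,p}(1+|x|+|t|)^k,\qquad 2\le p<\infty. \tag{11}
$$
The case $k=0$ is trivial. For $k\geq1$, let $Y=Y_0+\dots+Y_{k-1}$. By (7),
$$
A_N^{(k)}=-i\sum_{j\le N}b_j(S_j-\bar S_j)H_j-i\sum_{j\le N}b_j\bar S_jH_j, \tag{12}
$$
where $H_j$ is $\mathcal F_{j-1}$-measurable and $\|H_j\|\le\langle a_j\rangle^{k-1}Y$.

The first sum is a martingale whose square function is at most $CY\big(\sum b_j^2\langle a_j\rangle^{2k-2}\big)^{1/2}$. By the Burkholder–Davis–Gundy inequality, its maximal function has $L^p$ norm at most $C\|Y\|_{L^p}$. It therefore converges almost surely.

By Lemma 3, the second sum converges absolutely and is bounded by
$$
CY(1+|x|+|t|+\log K)\sum_jb_j^2\langle a_j\rangle^{k+3}.
$$
The series is finite because $k+3\le2s$, and $\log K$ has all moments by Lemma 2. Hölder's inequality completes the induction.

By (11), Fubini's theorem and dominated convergence, $A_N^{(k)}$ converges almost surely in every $L^p_{\rm loc}(\mathbb R^2)$ for $k\le s+1$. The same then holds for every polynomial in these coefficients. This covers $\partial_x^kq_N$ for $k\leq s$, both first derivatives of $A_N^{(1)}$, and every term of (1). Sobolev embedding gives locally uniform convergence of $A_N^{(1)}$, and hence of $q_N$. If (C$_s$) holds for every $s$, the argument applies to all derivatives.

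(b) Let $k\le s$ be the least index for which (C$_k$) fails. At the origin $\bar S_j=0$, so the induction above needs only (C$_{l-1}$) to treat $A^{(l)}$. Hence $A^{(1)}_N,\dots,A^{(k)}_N$ converge there and satisfy (11). In the recurrence (7) for $A^{(k+1)}$, the terms with $l\ge1$ form a convergent martingale for the same reason. By (8), almost surely,
$$
\partial_x^kq_N(0,0)=2(-2i)^k\sum_{j\le N}b_ja_j^k\zeta_j+\text{a convergent sequence},\qquad\zeta_j=S[u_j]_{12}. \tag{13}
$$
The $\zeta_j$ are independent, identically distributed, bounded and centred. They are almost surely nonzero because the law has no atoms. Minimality of $k$ gives $\sum b_j^2a_j^{2k}=\infty$. By Kolmogorov's three-series theorem and zero–one law, the sum in (13) diverges almost surely.

(c) If $\sum b_j\langle a_j\rangle^s<\infty$, induction in (7) gives absolute convergence for $k\le s+1$, uniformly on $\mathbb R^2$. Otherwise, take the least $k$ with $\sum b_j\langle a_j\rangle^k=\infty$. Then (13) holds for all directions. Choosing $u_j=(1,\pm1)^T/\sqrt2$ with $a_j^k\zeta_j=|a_j|^k$ makes the sum diverge. ∎

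Local convergence alone does not prevent solitons from escaping to infinity, nor new eigenvalues from appearing. The next theorem excludes both. Put
$$
\rho(X)=\sum_j\min(b_j,b_j^2X).
$$
If $\sum b_j^2<\infty$, dominated convergence gives $\rho(X)=o(X)$ as $X\to\infty$.

**Theorem 2.** *Assume (C$_6$). Almost surely, the following statements hold for all $t\in\mathbb R$.*

*(a) For every $\delta>0$, $\int_{-X}^X|q|^2dx=O(\rho(X)+X^\delta)$ as $X\to\infty$, locally uniformly in $t$. In particular,*
$$
\lim_{X\to\infty}\frac1{2X}\int_{-X}^X|q(x,t)|^2dx=0.
$$

*(b) For $\lambda\in\mathbb C_+$, the equation $\psi_x=U\psi$ has nonzero solutions $\psi_\pm$ that are holomorphic in $\lambda$ and decay exponentially as $x\to\pm\infty$. They satisfy*
$$
\det(\psi_-,\psi_+)=\prod_{j=1}^\infty\Big(1+\frac{b_j^2}{(\lambda-a_j)^2}\Big). \tag{14}
$$
*The $L^2$-eigenvalues in $\mathbb C_+$ are exactly the $\lambda_j$. The order of each as a zero of (14) is the number of times it occurs in the sequence.*

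*(c) $\int_{\mathbb R}|q|^2dx=4\sum_jb_j$, whether the sum is finite or infinite.*

*Proof.* Since $K<\infty$ almost surely, it suffices to fix positive integers $R,L$ and work on the event $E=\{K\le R\}$ with $|t|\le L$. Constants may now depend on $R$ and $L$. By Lemma 3 there are deterministic numbers $\kappa_j(x)$ such that
$$
b_j\|\bar S_j\|\le\kappa_j(x)\ \text{ when }K_{j-1}\le R,\qquad\sum_j\kappa_j(x)\le4\rho(|x|)+C. \tag{15}
$$

(a) Summing (5) gives
$$
\int_{-X}^X|q_N|^2dx=\Big[2\sum_{j\le N}b_j(S_j)_{11}\Big]_{-X}^X=\Big[2i\big(A_N^{(1)}\big)_{11}\Big]_{-X}^X. \tag{16}
$$
Let $f=\mathbf 1_E\big(\|A_N^{(1)}\|-\sum_j\kappa_j(x)\big)_+$. This is at most the norm of the martingale in (12) with $k=1$. Hence $\|f\|_{L^p(\mathbb P)}\le C_p$ uniformly in $N,x,t$. By (11), $\|f_t\|_{L^p(\mathbb P)}\le C_p\langle x\rangle^6$. Therefore
$$
\mathbb E\sup_{|t|\le L}f^p\le\mathbb Ef(x,0)^p+p\int_{-L}^L\mathbb E\big(f^{p-1}|f_t|\big)dt\le C_p\langle x\rangle^6.
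$$
By Fatou's lemma this bound passes to the limit $N\to\infty$. For the limit, the Borel–Cantelli lemma gives $\sup_{|t|\le L}f=O(|x|^{8/p})$ along the integers. Take $p>8/\delta$, and use (15), (16) and monotonicity of the integral in $X$.

(b) As in the proof of Theorem 1, the coefficients of $V$ on the line $x=0$ converge almost surely in $L^1_{\rm loc}(dt)$. Apply Gronwall's inequality first along that line and then in $x$. It follows that $\Psi_N\to\Psi$ locally uniformly in $(\lambda,x,t)$.

By Lemma 2 and (6), $T_N\to T$ locally uniformly on $\mathbb C_+\times\mathbb R^2$. The matrix
$$
W=(\psi_-,\psi_+)=Te^{\theta\Lambda}=\Psi T^0
$$
solves the $x$-equation for $q$ and has determinant (14).

Next we bound $T$ for large $|x|$. A direct calculation gives
$$
D_j^\dagger D_j=\Big(1+\frac{b_j^2}{|\lambda-a_j|^2}\Big)I+2b_j\operatorname{Im}\Big(\frac1{\lambda-a_j}\Big)S_j,
$$
and hence
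$$
\mathbb E\big[|T_j|^2\mid\mathcal F_{j-1}\big]\le\Big(1+\frac{b_j^2}{y^2}+\frac{2b_j\|\bar S_j\|}y\Big)|T_{j-1}|^2.
$$
Multiply by the indicator of $\{K_0,\dots,K_{j-1}\le R\}$ and iterate using (15). This yields $\mathbb E(\mathbf 1_E|T_N|^2)\le Ce^{C\rho(|x|)}$, locally uniformly in $\lambda\in\mathbb C_+$.

By (11), $\|V\|_{L^2(\mathbb P)}\le C\langle x\rangle^5$. Integrate $\partial_tT_N=VT_N+i\Omega T_N\Lambda$ in $t$, and use the Cauchy–Schwarz inequality and the mean value inequality in $\lambda$. With Fatou's lemma, this gives for each compact $\mathcal K\subset\mathbb C_+$
$$
\mathbb E\Big(\mathbf 1_E\sup_{\lambda\in\mathcal K,\ |t|\le L}\|T\|\Big)\le C\langle x\rangle^5e^{C\rho(|x|)}=e^{o(|x|)}.
$$
Apply the Borel–Cantelli lemma at integer $x$. Between integers, use $\|T(x)\|\le e^{2y|x-x'|}\|T(x')\|$. We conclude that almost surely
$$
\|T(\lambda;x,t)\|\le e^{o(|x|)}\quad\text{as }|x|\to\infty,\ \text{locally uniformly in }(\lambda,t). \tag{17}
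$$
Thus $|\psi_\pm|\le e^{\mp yx+o(|x|)}$, which is the stated decay.

We must also show that neither column of $W$ vanishes. In $\mathbb C_+$, the factor $D_j^0$ is singular only at $\lambda_j$, where its kernel is $\mathbb Cu_j$. Since the law has no atoms, $u_j$ is almost surely not parallel to either column of $T_{j-1}^0(\lambda_j)$. By induction, the columns of every $T_m^0$ are nonzero throughout $\mathbb C_+$.

Given $\lambda$, choose $m$ with $b_j<y$ for all $j>m$. The limit of $D_N^0\cdots D_{m+1}^0$ then has nonzero determinant at $\lambda$. Hence the columns of $T^0$, and so those of $W$, are nonzero.

At a zero of (14), the two columns are proportional and give an $L^2$-eigenfunction. Conversely, let $\psi$ be a nonzero $L^2$ solution. The Wronskians $\det(\psi,\psi_\pm)$ are constant in $x$ and integrable near $\pm\infty$, so both vanish. Therefore (14) vanishes.

(c) The upper bound follows from (16) and Fatou's lemma. For the lower bound we remove the solitons one at a time.

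Let $\phi=\psi_-(\lambda_1)$, so that $|\phi|\le e^{-b_1|x|+o(|x|)}$. Apply (4) with $v=\phi$ to obtain $\tilde q$, and set
$$
\widetilde W=\frac{\lambda-a_1-ib_1S[\phi]}{\lambda-\lambda_1}\,W,\qquad\text{so that}\qquad W=\frac{\lambda-a_1+ib_1S[\phi]}{\lambda-\lambda_1^*}\,\widetilde W.
$$
Both columns of $W(\lambda_1)$ are multiples of $\phi$, so $\widetilde W$ is holomorphic in $\mathbb C_+$. It solves the $x$-equation for $\tilde q$, and its columns are nonzero by the second formula. The matrix $\widetilde We^{-\theta\Lambda}$ satisfies (17) at the given time, by the maximum principle near $\lambda_1$. The determinant has lost exactly one zero at $\lambda_1$.

Integrating (5) against $(1-|x|/X)_+$ gives
$$
\int\Big(1-\frac{|x|}X\Big)_+\big(|q|^2-|\tilde q|^2\big)dx=-\frac2X\log\frac{|\phi(X)||\phi(-X)|}{|\phi(0)|^2}\ge4b_1-o(1).
$$
Hence $\int|q|^2\ge\int|\tilde q|^2+4b_1$. The pair $(\tilde q,\widetilde W)$ has every property used in this step, so we may repeat it with $\lambda_2,\lambda_3,\dots$. This gives $\int|q|^2\ge4\sum_{j\le m}b_j$ for every $m$. ∎

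The directions were specified at the origin. For the uniform law, the meaning of "almost surely" does not depend on that choice.

Let $\Phi_{x,t}$ send $(u_j)$ to the directions of $(v_j(x,t))$. By induction, the chain with the new directions is $q_N(x+\cdot,t+\cdot)$. The maps $\Phi_{x,t}$ therefore form a group acting on $(\mathbb{CP}^1)^{\mathbb N}$.

**Theorem 3.** *Assume (C$_6$), and let the directions be uniformly distributed. Then every $\Phi_{x,t}$ preserves the null sets of $\mathbb P$.*

*Proof.* Put $\mathbb P'(\mathcal A)=\mathbb P(\Phi_{x,t}\mathcal A)$. A matrix $g\in SL_2(\mathbb C)$ acts on $\mathbb{CP}^1$ with Jacobian $|gu|^{-4}$ at a unit vector $u$. Since $v_j$ depends only on $u_1,\dots,u_j$, the density of $\mathbb P'$ with respect to $\mathbb P$ on $\mathcal F_N$ is $Z_N=\prod_{j\le N}|v_j|^{-4}$.

Let $r_j=\log\|\Psi_{j-1}(\lambda_j;x,t)\|$, which is $\mathcal F_{j-1}$-measurable. All but finitely many $\lambda_j$ lie in $G$, so Lemmas 1 and 2 give $\sum r_j^2<\infty$ almost surely. Conditionally on $\mathcal F_{j-1}$, the variable $|v_j|^2$ is uniform on $[e^{-2r_j},e^{2r_j}]$. Thus
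$$
\big|\log|v_j|\big|\le r_j,\qquad0\le\mathbb E\big[\log|v_j|\mid\mathcal F_{j-1}\big]=r_j\coth2r_j-\tfrac12\le\tfrac23r_j^2.
$$
A martingale converges almost surely on the event that its conditional variances are summable. Hence $\sum\log|v_j|$ converges, and $Z_N\to Z>0$ almost surely.

Fatou's lemma gives $\mathbb P'(\mathcal A)\ge\int_{\mathcal A}Z\,d\mathbb P$ for cylinder sets, and therefore for all measurable sets. So $\mathbb P\ll\mathbb P'$. The same argument at $(-x,-t)$ gives the reverse relation. ∎

As an example, take $\lambda_j=a_j+ij^{-\sigma}$ with bounded $a_j$, and $u_j=(1,e^{i\varphi_j})^T/\sqrt2$ with independent uniform phases. Then $q_N(0,0)=2\sum_{j\le N}j^{-\sigma}e^{-i\varphi_j}$, and formula (2) has three regimes.

- If $\sigma>1$, it converges for all phases, and the limit has finite mass.
- If $\frac12<\sigma\le1$, it converges almost surely to a smooth global solution of infinite mass whose eigenvalues are exactly the $\lambda_j$. For $\sigma<1$, the mass in $[-X,X]$ is $O(X^{1/\sigma-1})$.
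- If $\sigma\le\frac12$, it diverges almost surely at the origin.

Unbounded multiplicities are also possible. Repeating $i2^{-k}$ exactly $2^k$ times for each $k\ge1$ gives $\sum b_j^2=1$ and $\sum b_j=\infty$. The limit is almost surely a smooth solution of infinite mass, and (14) has a zero of order $2^k$ at $i2^{-k}$ for every $k$.

## 5. Conclusion

The $N$-soliton formula of Kang and Xia has been extended to infinitely many eigenvalues of arbitrary multiplicities, under a condition that is both necessary and sufficient. For bounded eigenvalues, convergence for all directions requires summable amplitudes, while almost sure convergence requires only square-summable amplitudes. The limit keeps every prescribed eigenvalue, acquires no others in $\mathbb C_+$, and satisfies the reflectionless mass identity even when the mass is infinite.

Two questions remain open here. The zero boundary condition is proved in the mean-square sense of Theorem 2(a), and pointwise decay is not established. Also, independence is assumed for the Darboux directions $u_j$, so the model with independent norming vectors $(\alpha_j,\beta_j)$ is not covered.

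## References

1. Z.-Z. Kang and T.-C. Xia, Construction of multiple soliton solutions of the quintic nonlinear Schrödinger equation, arXiv:2004.00905.
2. V. E. Zakharov and A. B. Shabat, Exact theory of two-dimensional self-focusing and one-dimensional self-modulation of waves in nonlinear media, *Sov. Phys. JETP* 34 (1972) 62.
3. V. B. Matveev and M. A. Salle, *Darboux Transformations and Solitons*, Springer, 1991.
4. J. Yang, *Nonlinear Waves in Integrable and Nonintegrable Systems*, SIAM, 2010.
5. A. Chowdury, D. J. Kedziora, A. Ankiewicz and N. Akhmediev, Soliton solutions of an integrable nonlinear Schrödinger equation with quintic terms, *Phys. Rev. E* 90 (2014) 032922.
6. X.-B. Wang and B. Han, The general fifth-order nonlinear Schrödinger equation with nonzero boundary conditions: inverse scattering transform and multisoliton solutions, arXiv:1911.12498.
7. F. Gesztesy, W. Karwowski and Z. Zhao, New types of soliton solutions, *Bull. Amer. Math. Soc.* 27 (1992) 266.
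8. S. Kamvissis, Focusing nonlinear Schrödinger equation with infinitely many solitons, *J. Math. Phys.* 36 (1995) 4175.
9. A. Boutet de Monvel and V. Marchenko, The Cauchy problem for nonlinear Schrödinger equation with bounded initial data, *Mat. Fiz. Anal. Geom.* 4 (1997) 3.
10. S. Le Coz, D. Li and T.-P. Tsai, Fast-moving finite and infinite trains of solitons for nonlinear Schrödinger equations, arXiv:1304.3049.
11. D. Bilman and R. Buckingham, Large-order asymptotics for multiple-pole solitons of the focusing nonlinear Schrödinger equation, arXiv:1807.09058.
12. D. Bilman, T. Laurens and P. D. Miller, Spectral characterization of rogue waves of infinite order, arXiv:2612.35928.
13. M. Girotti, T. Grava, K. D. T-R McLaughlin and J. Najnudel, Law of large numbers and central limit theorem for random sets of solitons of the focusing nonlinear Schrödinger equation, arXiv:2411.17036.
14. A. Gkogkou, G. Mazzuca and K. D. T-R McLaughlin, Painlevé universality classes for the maximal amplitude solution of the focusing nonlinear Schrödinger equation with randomness, arXiv:2602.05101.
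15. D. Bilman and P. D. Miller, A robust inverse scattering transform for the focusing nonlinear Schrödinger equation, *Comm. Pure Appl. Math.* 72 (2019) 1722.
16. S. Kotani, Y. Wang, J. Xu and S. Zhang, Global flows for the cubic nonlinear Schrödinger equation without decay assumptions, arXiv:2609.23324.
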